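\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Res}{\operatorname{Res}}

\title[Volumes of strata of non-orientable origamis]{Volumes of strata of non-orientable origamis and their Jack deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the asymptotic number of non-orientable origamis with arbitrary prescribed cone angles. The resulting analogues of Masur--Veech volumes are explicit polynomials in $\zeta(2),\zeta(3),\zeta(4),\dots$, and they satisfy an analogue of the Eskin--Zorich conjecture, uniformly over all strata. We prove these results for every value of the Jack parameter, by identifying the generating series of the volumes with a self-similar solution of the dispersionless KP hierarchy.
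\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Sigma$ be a closed surface obtained from $n$ unit squares by gluing their sides in pairs through maps of the form
\begin{equation}\label{glue}
(x,y)\mapsto(x+a,\pm y+b).
\end{equation}
We call $\Sigma$ an \emph{origami}. An isomorphism is a homeomorphism which sends squares to squares by maps of the same form. Oriented origamis are the usual square-tiled translation surfaces. The orientation cover of a non-orientable origami is a square-tiled translation surface with a free antiholomorphic involution.

Every cone angle is a multiple of $2\pi$. For $\mu=(\mu_1,\dots,\mu_\ell)$ with $\ell\ge1$ and all $\mu_i\ge2$, we say that $\Sigma$ has \emph{type} $\mu$ if it has exactly $\ell$ singular points, labelled, with angles $2\pi\mu_1,\dots,2\pi\mu_\ell$. Put $|\mu|=\sum\mu_i$ and
\[
w(\mu)=|\mu|-\ell+2=2-\chi(\Sigma).
\]
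For connected $\Sigma$ this is twice the genus, or the number of crosscaps. Let $N^+_\mu(n)$ and $N^-_\mu(n)$ be the numbers of connected oriented and connected non-orientable origamis of type $\mu$ with $n$ squares, weighted by $1/|\mathrm{Aut}|$. Define
\[
\Vol^\pm(\mu)=2(|\mu|+1)\lim_{N\to\infty}N^{-|\mu|-1}\sum_{n\le N}N^\pm_\mu(n).
\]
In this paper we show that $\Vol^-(\mu)$ exists and compute it for every $\mu$.

\subsection{Motivation from Masur--Veech volumes}
The number $\Vol^+(\mu)$ is the Masur--Veech volume of the stratum of abelian differentials with zeros of orders $\mu_i-1$. Three theorems describe it. Eskin and Okounkov \cite{EO} proved that it lies in $\BQ\pi^{w(\mu)}$. Sauvaget \cite{S} found a closed formula for $\ell=1$, and Chen, M\"oller, Sauvaget and Zagier \cite{CMSZ} found a recursion on $\ell$. Finally, Eskin and Zorich \cite{EZ} conjectured that $\mu_1\cdots\mu_\ell\Vol^+(\mu)$ tends to $4$ uniformly as the genus grows. After special cases in \cite{CMZ,S}, this was proved by Aggarwal \cite{A}, and again in \cite{CMSZ}.

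One would like to have the three theorems for non-orientable surfaces. Fesler and Zograf \cite{FZ} began the enumeration of origamis with a real structure by means of zonal polynomials, and obtained formulas in terms of divisor sums for $\mu=(2)$ and $\mu=(3)$. Related counts with simple branch points are studied in \cite{HM,Le}. The generating series are no longer quasimodular in general, so the method of \cite{EO,CMZ} is not available. Series of this kind belong to the larger algebra of multiple $q$-zeta values; see \cite{BI,M1}. This does not determine the growth of the connected counts, because the leading terms cancel when one takes the logarithm. To our knowledge, no formula for $\Vol^-(\mu)$ was known for general $\mu$.

\subsection{Non-orientable origamis}
The answer is expressed through the following numbers. Fix $\alpha>0$, and write
\begin{equation}\label{Phi}
\Phi(u)=\frac{\Gamma(1-\alpha u)\,\Gamma(1+u)}{\Gamma(1+u-\alpha u)}
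=1+\sum_{j\ge2}S_j^0\,\frac{u^j}{(j-1)!}.
\end{equation}
Equivalently,
\begin{equation}\label{logPhi}
\log\Phi(u)=\sum_{j\ge2}\bigl(\alpha^j+(-1)^j-(\alpha-1)^j\bigr)\,\zeta(j)\,\frac{u^j}{j}.
\end{equation}

\begin{defn}
The numbers $A(\mu)=A^{(\alpha)}(\mu)$, for nonempty tuples $\mu$ of positive integers, are defined by
\begin{align}
A(m)&=-\frac1m\,[u^{m+1}]\exp\Bigl(-m\sum_{j\ge2}S^0_ju^j\Bigr),\label{init}\\
A(a,b,\nu)&=(a+b+|\nu|)\sum_{k\ge1}\frac1k\sum\ \prod_{r=1}^kA(i_r+j_r-1,\nu^{(r)}).\label{rec}
\end{align}
The inner sum runs over compositions $a=i_1+\dots+i_k$ and $b=j_1+\dots+j_k$ into positive integers, and over all ways to distribute the labelled entries of $\nu$ among possibly empty tuples $\nu^{(1)},\dots,\nu^{(k)}$.
\end{defn}

\begin{thm}[Theorem \ref{vol}]\label{main1}
For every type $\mu$ the limit $\Vol^-(\mu)$ exists, and
\[
\Vol^-(\mu)=\frac{A^{(2)}(\mu)-A^{(1)}(\mu)}{|\mu|!\,\mu_1\cdots\mu_\ell}>0.
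\]
It is a polynomial in $\zeta(2),\zeta(3),\dots$ with rational coefficients, homogeneous of weight $w(\mu)$.
\end{thm}

In particular only single zeta values are needed. The first values are
\begin{align*}
\Vol^-(2)&=\zeta(3),&\Vol^-(4)&=\tfrac32\zeta(5)+\tfrac23\zeta(2)\zeta(3),\\
\Vol^-(3)&=\tfrac{43}{24}\zeta(4),&\Vol^-(3,2)&=\zeta(5)+\tfrac12\zeta(2)\zeta(3),\\
\Vol^-(2,2)&=\tfrac32\zeta(4),&\Vol^-(2,2,2)&=\tfrac34\zeta(5)+\tfrac25\zeta(2)\zeta(3).
\end{align*}
The analogue of the Eskin--Zorich conjecture takes the following form.

\begin{thm}[Theorem \ref{large}]\label{main2}
With $w=w(\mu)$ and an absolute implied constant,
\[
\Vol^-(\mu)=\frac{2^{w-1}}{\mu_1\cdots\mu_\ell}\Bigl(1+O\Bigl(\frac1w\Bigr)\Bigr).
\]
\end{thm}

Our volumes are defined by counting; we do not construct a measure on a moduli space. We also do not treat gluings more general than \eqref{glue}.

\subsection{The Jack deformation}
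Let $J_\lambda^{(\alpha)}(p_1,p_2,\dots)$ be the integral form of the Jack function, written in power sums, so that $p_1^{|\lambda|}$ has coefficient $1$. For a type $\mu$ put
\[
F^{(\alpha)}_\mu(q)=\frac{\partial^\ell}{\partial p_{\mu_1}\cdots\partial p_{\mu_\ell}}
\log\sum_\lambda q^{|\lambda|}J^{(\alpha)}_\lambda(1,p_2,p_3,\dots)\Big|_{p_2=p_3=\dots=0}.
\]
These series interpolate between the counts of origamis at $\alpha=1$ and $\alpha=2$, in the manner of the $b$-Hurwitz numbers of \cite{CD}. They are also connected traces of cup product operators on the equivariant cohomology of the Hilbert schemes of points of $\BC^2$, where $\alpha-1$ is the anticanonical class; see \cite{M2} for this dictionary. By \eqref{logPhi}, odd zeta values enter only together with this class.

\begin{thm}[Theorem \ref{jack}, \ref{large}]\label{main3}
For every $\alpha>0$ and every type $\mu$,
\[
\lim_{\eps\to0^+}\eps^{|\mu|+1}F^{(\alpha)}_\mu(e^{-\eps})=\frac{A^{(\alpha)}(\mu)}{\alpha\,\mu_1\cdots\mu_\ell}.
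\]
For fixed $\alpha\ge1$ we have, uniformly in $\mu$ and with $w=w(\mu)$,
\[
A^{(\alpha)}(\mu)=|\mu|!\,\bigl(\alpha^{w-1}+(-1)^w\alpha+O(\alpha^w/w)\bigr).
\]
\end{thm}

For $\alpha=1$ these statements are known: \eqref{init} is a form of the formula of \cite{S}, and \eqref{rec} is the recursion of \cite{CMSZ}. We do not use those results. The point is that the Jack parameter changes only the initial values, while the recursion stays the same. We obtain the recursion as the dispersionless KP hierarchy. A different relation between strata of differentials and the KP hierarchy appears in \cite{BRZ}.

\subsection{Outline}
Section 2 collects the facts on Jack functions that we need and relates $F^{(1)}_\mu$ and $F^{(2)}_\mu$ to origamis. In Section 3 we perturb the measure $q^{|\lambda|}$ on partitions by free cumulants, and show that its limit shape changes by a polynomial change of variable. In Section 4 we solve the resulting equation and compute the volumes. Section 5 contains the estimates in large genus.

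\section{Origamis and Jack functions}
\subsection{Free cumulants}
Let $S_2,S_3,\dots$ be variables with $\deg S_j=j$, and let $\Res$ denote the coefficient of $z^{-1}$. Put
\begin{equation}\label{Y}
Y=z\exp\Bigl(-\sum_{j\ge2}S_jz^{-j}\Bigr),\qquad c_k=-\frac1k\Res Y^k,\qquad B_k=(Y^k)_{\ge0},
\end{equation}
where $(\cdot)_{\ge0}$ is the polynomial part in $z$. Then $B_1=z$, and $c_k$ is homogeneous of degree $k+1$. By Lagrange inversion,
\begin{equation}\label{inverse}
z=Y+\sum_{k\ge1}c_kY^{-k}.
\end{equation}
Since $\partial c_k/\partial S_j=[z^{j-1}]Y^k$, we have
\begin{equation}\label{dc}
\sum_{j\ge2}\frac{\partial c_k}{\partial S_j}\,(j-1)z^{j-2}=\partial_zB_k.
\end{equation}
We also use the linear functional on polynomials in $z$ given by
\begin{equation}\label{rho}
\rho(f)=\Res\,(f\,\partial_z\log Y).
\end{equation}
Thus $\rho(1)=1$, $\rho(z)=0$, and $\rho(z^j)=jS_j$ for $j\ge2$.

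A region $D$ of the quadrant $x,y\ge0$ gives values to these variables by
\begin{equation}\label{SD}
S_j(D)=\alpha(j-1)\iint_D(\alpha x-y)^{j-2}\,dx\,dy,
\end{equation}
so that $\rho(f)=f(0)+\alpha\iint_Df''(\alpha x-y)\,dx\,dy$. We identify a partition $\lambda$ with its diagram, with rows parallel to the $x$-axis. Then $c_k(\lambda)$ is the $(k+1)$-st free cumulant of the diagram with boxes of size $\alpha\times1$.

For a type $\mu$ define
\[
D_\mu(\lambda)=\frac{\partial^\ell}{\partial p_{\mu_1}\cdots\partial p_{\mu_\ell}}\log J^{(\alpha)}_\lambda(1,p_2,\dots)\Big|_{p_2=p_3=\dots=0}.
\]
Up to constant factors, $D_{(k)}$ is the Jack character $\mathrm{Ch}_k$, and $D_\mu$ is the cumulant of $\mathrm{Ch}_{\mu_1},\dots,\mathrm{Ch}_{\mu_\ell}$ which compares the disjoint product with the pointwise product.

\begin{thm}[\cite{La,DF,DS}]\label{afp}
Fix $\alpha>0$. Each $D_\mu$ is a polynomial in the functions $S_j(\lambda)$. Moreover,
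\begin{enumerate}
\item $D_{(k)}-c_k/(\alpha k)$ has degree at most $k$;
\item $D_\mu$ has degree at most $|\mu|-\ell+2$.
\end{enumerate}
\end{thm}

Polynomiality and (1) are due to Lassalle \cite{La}; see also \cite{DF}. Part (2) is the approximate factorization theorem for Jack characters of \cite{DS}.

\subsection{Counting origamis}
The following computation is standard for $\alpha=1$. For $\alpha=2$ compare \cite{FZ}.

\begin{prop}\label{count}
For every type $\mu$,
\[
\sum_nN_\mu^+(n)q^n=F_\mu^{(1)}(q),\qquad
\sum_nN_\mu^-(n)q^n=F^{(2)}_\mu(q)-\tfrac12F^{(1)}_\mu(q).
\]
\end{prop}

\begin{proof}
The coefficient $[p_\nu]J^{(1)}_\lambda$ is the central character of the conjugacy class $\nu$ of the symmetric group. So the first identity follows from the Frobenius formula for commutators and the exponential formula.

For the second, cut each square along its horizontal midline. On the set of $2n$ halves, let $\iota_1$ exchange the halves of a square, let $\iota_0$ exchange halves glued along a horizontal side of a square, and let $r$ send a half to its right neighbour. Origamis, connected or not, correspond to triples $(\iota_0,\iota_1,r)$ in which $\iota_0,\iota_1$ are perfect matchings and $r\iota_1=\iota_1r$.

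Say that a pair of matchings has type $\nu\vdash n$ if their union has cycles of lengths $2\nu_i$. The vertices of the origami have angles $2\pi\nu_i$, where $\nu$ is the type of $(\iota_0,r^{-1}\iota_0r)$. Let $T_\nu$ be the adjacency operator of the relation ``type $\nu$'' on the space spanned by the matchings, and let $H$ be the centralizer of a fixed $\iota_1$. The weighted number of origamis with these angles is
\[
\frac1{|H|}\sum_{r\in H}\operatorname{tr}(rT_\nu),
\]
the trace of $T_\nu$ on the $H$-invariants. The invariants have a basis of zonal spherical functions indexed by $\lambda\vdash n$, on which $T_\nu$ acts by $[p_\nu]J^{(2)}_\lambda$; see \cite[VII.2]{Mac}. By the exponential formula, $F_\mu^{(2)}$ counts all connected origamis of type $\mu$. A connected orientable origami has two orientations, so the orientable ones contribute $\frac12F_\mu^{(1)}$.
\end{proof}

\begin{lem}\label{lower}
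For $m\ge2$ we have $N^-_{(m)}(n)\ge\binom nm$.
\end{lem}

\begin{proof}
There are $(2n)!/2n$ pairs $(\iota_0,\iota_1)$ of type $(n)$. Fix one. If $(\iota',\iota_1)$ also has type $(n)$, exactly $2n$ permutations $r$ commute with $\iota_1$ and satisfy $r^{-1}\iota_0r=\iota'$. Hence each such $\iota'$ contributes $1$ to the weighted count of connected origamis.

Choose $m$ of the $n$ edges of $\iota_0$, and label their endpoints by $\BZ/2m$ in their order along the cycle $\iota_0\cup\iota_1$. Let $\iota'$ be obtained from $\iota_0$ by replacing the chosen edges by $\{0,m\}$ and $\{i,-i\}$, $0<i<m$. The cycles $0,1,-1,-2,2,3,\dots,m$ and $0,-1,1,2,-2,-3,\dots,m$ pass through all labels. Therefore $(\iota_0,\iota')$ has type $(m,1^{n-m})$ and $(\iota',\iota_1)$ has type $(n)$.

An orientation would divide the halves into upper and lower ones, exchanged by each of $\iota_0,\iota_1,\iota'$. This is impossible, because the edge $\{1,-1\}$ joins two points at even distance on $\iota_0\cup\iota_1$.
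\end{proof}

\section{Random partitions}
\subsection{Cumulant estimates}
Let $q=e^{-\eps}$ with $0<\eps\le1$, and let $\lambda$ be a random partition with probability proportional to $q^{|\lambda|}$. We write $\BE$ for expectation and $\kappa$ for joint cumulants. Put
\[
\eta_0(s)=\frac1{1+e^s}.
\]
Let $\eta:\BR\to\{0,1\}$ be the random function which is constant on each \emph{cell} $[\eps i,\eps(i+1))$, $i\in\BZ$, and takes the value $1$ there with probability $\eta_0(\eps(i+\frac12))$, independently for different cells. Write $\eta^+=\eta$ and $\eta^-=1-\eta$, and put
\begin{equation}\label{path}
x(s)=\int_{-\infty}^s\eta^-,\qquad y(s)=\int_s^\infty\eta^+.
\end{equation}
The function $\eta$ is the Maya diagram of a partition $\lambda$ with a charge $c\in\BZ$, and its probability is proportional to $q^{|\lambda|+c^2/2}$. So $\lambda$ has the required law. Whatever the charge, $(x(s),y(s))$ traces the boundary of the dilated diagram $\eps\lambda$. Consequently
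\begin{equation}\label{iter}
\begin{split}
\iint_{\eps\lambda}\frac{x^ay^b}{a!\,b!}\,dx\,dy&=\int_\BR\frac{x^a\,y^{b+1}}{a!\,(b+1)!}\,x'\,ds\\
&=\int_{s_0<\dots<s_{a+b+1}}\prod_{j\le a}\eta^-(s_j)\prod_{j>a}\eta^+(s_j)\,ds.
\end{split}
\end{equation}

A \emph{monomial} is a product $\Pi=\prod_{j=1}^d\eta^{e_j}(s_j)$ with signs $e_j$. A \emph{basic integral} is the integral over $s_1<\dots<s_d$ of a monomial with $e_1=-$ and $e_d=+$. Since $\BE\eta^\pm(s)\le e^{1\mp s}$, its integrand satisfies
\begin{equation}\label{decay}
\BE\,\Pi\le C\exp(-\max_j|s_j|).
\end{equation}
A product of basic integrals is a sum of basic integrals, by the shuffle formula. Hence every polynomial without constant term in the $S_j(\eps\lambda)$ is a linear combination of basic integrals, with coefficients independent of $\eps$.

\begin{lem}\label{bound}
Let $X_1,\dots,X_n$ be basic integrals and $\Pi$ a monomial with $d$ factors. Then
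\begin{equation}\label{bound1}
|\kappa(\Pi,X_1,\dots,X_n)|\le C\eps^n(\BE\,\Pi)^{1/2},
\end{equation}
where $C$ depends only on $d$ and the $X_i$. If $P_1,\dots,P_n$ are polynomials in the $S_j$ of degrees at most $d_1,\dots,d_n$, then
\begin{equation}\label{bound2}
\kappa(P_1(\lambda),\dots,P_n(\lambda))=O(\eps^{\,n-1-d_1-\dots-d_n}).
\end{equation}
\end{lem}

\begin{proof}
The cumulant in \eqref{bound1} is the integral of $\kappa(\Pi,\Pi_1,\dots,\Pi_n)$, where $\Pi_i$ is the integrand of $X_i$. Let $M$ be the largest absolute value of an integration variable. Monomials take values in $[0,1]$. Expanding the cumulant in moments, we get
\[
|\kappa(\Pi,\Pi_1,\dots,\Pi_n)|\le C\min(\BE\Pi,\BE\Pi_1,\dots,\BE\Pi_n)\le C'(\BE\Pi)^{1/2}e^{-M/2}.
\]
Join two of these $n+1$ monomials if they have arguments in a common cell. By independence the cumulant vanishes unless this graph is connected. Choose a spanning tree rooted at $\Pi$. Each of its $n$ edges confines one variable of the child to a cell determined by the parent. So the relevant part of $\{M\le R\}$ has measure at most $C\eps^n(1+R)^C$, and \eqref{bound1} follows.

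Integrating \eqref{bound1} with the help of \eqref{decay}, we see that a joint cumulant of $n$ basic integrals is $O(\eps^{n-1})$. Since $S_j(\lambda)=\eps^{-j}S_j(\eps\lambda)$, this gives \eqref{bound2}.
\end{proof}

\subsection{The perturbed limit shape}
Fix $K\ge1$ and formal variables $t=(t_1,\dots,t_K)$. All limits and estimates of series in $t$ are taken coefficientwise. Put
\[
X=\frac1\alpha\sum_{k=1}^Kt_k\,c_k(\eps\lambda),
\]
and for a random variable $U$ define
\begin{equation}\label{tilt}
\langle U\rangle=\frac{\BE(Ue^{X/\eps})}{\BE(e^{X/\eps})}=\sum_{n\ge0}\frac{\eps^{-n}}{n!}\,\kappa(U,\underbrace{X,\dots,X}_n)\in\BR[[t]].
\end{equation}
Through \eqref{iter} we regard $S_j$ and $X$ as functionals $S_j[\eta]$, $X[\eta]$ of a function $\eta$. Let $h[\eta](s)=\delta X/\delta\eta(s)$. For a basic integral, this derivative is the sum over $j$, with sign $e_j$, of the integrals obtained by setting $s_j=s$ and omitting the $j$-th factor.

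Since $h$ has no constant term in $t$, the equation
\begin{equation}\label{mf}
\bar\eta(s)=\eta_0\bigl(s-h[\bar\eta](s)\bigr)
\end{equation}
determines a formal series $\bar\eta=\eta_0+O(t)$ order by order. By induction, the coefficients of $h[\bar\eta]$ are smooth of polynomial growth, and those of $\bar\eta-\eta_0$ are smooth of exponential decay; the same holds for their derivatives in $s$.

\begin{prop}\label{limit}
For every polynomial $P$ in the $S_j$, the series $\langle P(\eps\lambda)\rangle$ tends to $P[\bar\eta]$ as $\eps\to0$.
\end{prop}

\begin{proof}
Call $U=\int_{D_\eps}\Pi$ \emph{tame} if the indicator of the domain $D_\eps$ converges almost everywhere to that of a set $D$, and \eqref{decay} holds on $D_\eps$ with $C$ independent of $\eps$. Products of tame integrals are tame. Write $U[\bar\eta]$ for the integral over $D$ with $\eta$ replaced by $\bar\eta$. We prove by induction on $n$ that, modulo terms of degree $\ge n$ in $t$,
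\begin{enumerate}
\item $\langle\prod\eta^{e_j}(s_j)\rangle\to\prod\bar\eta^{e_j}(s_j)$ for distinct $s_1,\dots,s_d$;
\item $\langle U\rangle\to U[\bar\eta]$ for tame $U$.
\end{enumerate}
There is nothing to prove for $n=0$. By \eqref{bound1} and dominated convergence, (1) implies (2) for the same $n$. It remains to deduce (1) for $n+1$ from (2) for $n$.

For small $\eps$ the points $s_j$ lie in distinct cells, which we call marked. Split each basic integral in $X$ according to which variables lie in marked cells. Each such variable contributes a factor of order $\eps$. Therefore
\[
X/\eps=X_*+\sum_{j=1}^d\eta(s_j)H_j+\eps Q.
\]
Here $X_*$ and $H_j$ involve only unmarked cells, and $Q$ is a polynomial in the $\eta(s_j)$ whose coefficients involve only unmarked cells. The $H_j$ and the coefficients of $Q$ are linear in $t$ and are combinations of tame integrals, with constant and bounded coefficients respectively. Indeed, if an unmarked variable lies to the right of all marked cells, then the last variable of the basic integral is unmarked, and it has sign $+$; similarly on the left. By the description of $h$ we have $H_j[\bar\eta]=h[\bar\eta](s_j)$.

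Let $\BE'$ be the expectation over the marked cells. Conditioning on the other cells gives, for $\Pi=\prod\eta^{e_j}(s_j)$,
\[
\langle\Pi\rangle=\left\langle\frac{\BE'\bigl(\Pi\exp(\sum\eta(s_j)H_j+\eps Q)\bigr)}{\BE'\exp(\sum\eta(s_j)H_j+\eps Q)}\right\rangle.
\]
The constant term in $t$ of the fraction is not random. Its other coefficients are polynomials in tame integrals. So (2) for $n$ gives the limit modulo degree $n+1$: we may replace $H_j$ by $h[\bar\eta](s_j)$ and $\eps Q$ by $0$. The result is a product over $j$. Since
\[
\frac{\eta_0(s)e^h}{1-\eta_0(s)+\eta_0(s)e^h}=\eta_0(s-h),
\]
it equals $\prod\bar\eta^{e_j}(s_j)$ by \eqref{mf}.
\end{proof}

From now on let $\rho_0$ be the functional \eqref{rho} with $S_j=S_j^0$, the numbers of \eqref{Phi}.

\begin{prop}\label{push}
Let $\rho$ and $B_k$ be formed from the series $S_j=S_j[\bar\eta]$. There is $\beta\in\BR[[t]]$ with $\beta(0)=0$ such that $\phi=z-\sum_kt_kB_k+\beta$ satisfies
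\begin{equation}\label{pusheq}
\rho(f\circ\phi)=\rho_0(f)\quad\text{for all polynomials }f.
\end{equation}
These conditions determine the series $S_j$ and $\beta$ uniquely.
\end{prop}

\begin{proof}
Define $x(s)$, $y(s)$ by \eqref{path} with $\eta=\bar\eta$. Put
\[
\xi=\alpha x-y,\qquad \sigma=s-h[\bar\eta],\qquad
\Theta=\frac{\alpha x'}{\xi'}=\frac{\alpha(1-\bar\eta)}{\alpha(1-\bar\eta)+\bar\eta},
\]
and let $\xi_0,\Theta_0$ be the values of $\xi,\Theta$ at $t=0$. By \eqref{mf},
\begin{equation}\label{repar}
\xi'=\xi_0'\circ\sigma,\qquad\Theta=\Theta_0\circ\sigma.
\end{equation}

We first compute $\sigma'$. Let $\psi=x^ay^b/(a!\,b!)$. After an integration by parts, the variation of \eqref{iter} is $\int\psi\,(x'\delta y-y'\delta x)\,ds$. Its functional derivative at $s$ is therefore $\int_{-\infty}^s\psi x'+\int_s^\infty\psi y'$. The derivative of this expression in $s$ is $\psi$, because $x'-y'=1$. By \eqref{SD}, \eqref{dc} and the chain rule,
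\[
\sigma'(s)=1-\sum_kt_k\,(\partial_zB_k)(\xi(s))=(\partial_z\phi)(\xi(s)).
\]
Together with \eqref{repar}, this shows that $\phi\circ\xi$ and $\xi_0\circ\sigma$ have the same derivative. We choose $\beta$ so that they are equal. Then $\beta(0)=0$.

Next, integrating in $y$ in \eqref{SD} gives
\[
\rho(f)=f(0)+\int_\BR\bigl(f'(\alpha x)-f'(\xi)\bigr)\alpha x'\,ds=\int_\BR f(\xi)\,d\Theta.
\]
The second equality is an integration by parts: $f(\alpha x)-\Theta f(\xi)$ tends to $f(0)$ at $-\infty$ and to $0$ at $+\infty$. Let $G$ be a primitive of $f(\xi_0)\Theta_0'$. All its derivatives decay exponentially, and $\sigma-s$ has polynomial growth. Hence
\[
\rho(f\circ\phi)=\int_\BR d(G\circ\sigma)=G(+\infty)-G(-\infty),
\]
which is the value of $\rho(f)$ at $t=0$.

At $t=0$ the path \eqref{path} is Vershik's curve $e^{-x}+e^{-y}=1$, \cite{V}. Let $D$ be the region below it. For small $u<0$, the substitution $v=e^{-x}$ gives
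\[
1+\alpha u^2\iint_De^{u(\alpha x-y)}\,dx\,dy
=1+\alpha u\int_0^1v^{-\alpha u-1}\bigl(1-(1-v)^u\bigr)\,dv=\Phi(u)
\]
by Euler's beta integral. Both ends are analytic near $0$. Thus $S_j(D)=S_j^0$, and \eqref{pusheq} follows.

For uniqueness, suppose that all $S_j$ and $\beta$ are known in degrees below $n$. In degree $n\ge1$, the equation for $f=z$ determines $\beta$. For $j\ge2$ the equation for $f=z^j$ determines $jS_j+j\rho_0(z^{j-1})\beta$, and hence $S_j$.
\end{proof}

\section{The dispersionless KP hierarchy and volumes}
\subsection{A self-similar solution}
Write $\partial_k=\partial/\partial t_k$ and
\[
\{f,g\}=\partial_zf\,\partial_1g-\partial_1f\,\partial_zg.
\]
In the times $t_k/k$, the dispersionless KP hierarchy for a series $Y$ as in \eqref{Y} is
\begin{equation}\label{lax}
k\,\partial_kY=\{B_k,Y\},\qquad k\ge1.
\end{equation}
We use two standard facts; see \cite[Section 1]{TT}. The flows commute, so initial values $S_j\in\BR[[t_1]]$ at $t_2=\dots=t_K=0$ extend to a unique formal solution. Every solution satisfies
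\begin{equation}\label{zs}
k\,\partial_kB_l-l\,\partial_lB_k=\{B_k,B_l\}.
\end{equation}

Consider the solution with initial values
\begin{equation}\label{ic}
S_j=S^0_j\,(1-t_1)^{-j}.
\end{equation}
If $\partial_1$ is given degree $1$, then \eqref{lax} expresses $\partial_kS_j$ as a differential polynomial of degree $j+k$. So at $t_2=\dots=t_K=0$ the derivative $\partial_{k_1}\cdots\partial_{k_r}S_j$ is a constant multiple of $(1-t_1)^{-j-k_1-\dots-k_r}$. With $\tau_k=t_k-\delta_{k,1}$ and $\CE=-\sum_kk\tau_k\partial_k$, this means that
\begin{equation}\label{euler}
\CE S_j=jS_j,\qquad(z\partial_z+\CE)Y=Y,\qquad(z\partial_z+\CE)B_k=kB_k.
\end{equation}

\begin{thm}\label{dkp}
The series $S_j[\bar\eta]$ form the solution of \eqref{lax} with initial values \eqref{ic}.
\end{thm}

\begin{proof}
By the uniqueness in Proposition \ref{push}, it suffices to check that this solution satisfies \eqref{pusheq} with $\beta=0$, that is, with $\phi=-\sum_l\tau_lB_l$. Note that $\partial_1\phi=-z-\sum_l\tau_l\partial_1B_l$. By \eqref{lax} and \eqref{euler},
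\[
\{\phi,Y\}=z\partial_zY-\sum_l\tau_l\{B_l,Y\}=(z\partial_z+\CE)Y=Y.
\]
By \eqref{zs} and \eqref{euler},
\[
k\partial_k\phi=-kB_k+\CE B_k-\sum_l\tau_l\{B_k,B_l\}
=-z\partial_zB_k-\sum_l\tau_l\{B_k,B_l\}=\{B_k,\phi\}.
\]
Put $L=\log Y$, so that $\{\phi,L\}=1$. The residue of a $z$-derivative is zero. Therefore
\begin{align*}
k\partial_k\,\rho(f\circ\phi)
&=\Res\,f'(\phi)\bigl(\{B_k,\phi\}\,\partial_zL-\partial_z\phi\,\{B_k,L\}\bigr)\\
&=-\Res\,f'(\phi)\,\partial_zB_k\,\{\phi,L\}=0,
\end{align*}
since a polynomial has no residue. So $\rho(f\circ\phi)$ equals its value $\rho_0(f)$ at $t=0$.
\end{proof}

\begin{prop}\label{coef}
For this solution, and $K$ large enough,
\[
\partial_{\mu_2}\cdots\partial_{\mu_\ell}\,c_{\mu_1}\big|_{t=0}=A(\mu).
\]
\end{prop}

\begin{proof}
For $\ell=1$ this is \eqref{Y}. Regard $z=z(Y)$ as the series \eqref{inverse}. With derivatives taken at fixed $Y$, equation \eqref{lax} becomes
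\begin{equation}\label{cons}
b\,\partial_bz(Y)=\partial_1\bigl(B_b(z(Y))\bigr).
\end{equation}
Define the Grunsky coefficients $G_{ab}$ by
\[
\sum_{a,b\ge1}G_{ab}Y^{-a}W^{-b}=-\log\frac{z(W)-z(Y)}{W-Y}=-\log\Bigl(1-\sum_{i,j\ge1}c_{i+j-1}Y^{-i}W^{-j}\Bigr).
\]
The $B_b$ are the Faber polynomials of $z(Y)$; that is,
$\log((z(W)-z)/W)=-\sum_bB_b(z)W^{-b}/b$. Hence $B_b(z(Y))=Y^b+b\sum_aG_{ab}Y^{-a}$, and \eqref{cons} reads $\partial_bc_a=\partial_1G_{ab}$.

Now $G_{ab}$ is homogeneous of degree $a+b$ in the $S_j$, and $\CE=\partial_1-\sum kt_k\partial_k$. By \eqref{euler},
\[
\partial_bc_a=\Bigl(a+b+\sum_kkt_k\partial_k\Bigr)G_{ab},\qquad
G_{ab}=\sum_{k\ge1}\frac1k\sum_{\substack{i_1+\dots+i_k=a\\j_1+\dots+j_k=b}}\ \prod_{r=1}^kc_{i_r+j_r-1}.
\]
Applying $\prod_i\partial_{\nu_i}$ at $t=0$ and using the Leibniz rule gives \eqref{rec}.
\end{proof}

\subsection{The volumes}
\begin{thm}\label{jack}
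For $\alpha>0$ and any type $\mu$,
\[
\lim_{\eps\to0^+}\eps^{|\mu|+1}F_\mu^{(\alpha)}(e^{-\eps})=\frac{A^{(\alpha)}(\mu)}{\alpha\,\mu_1\cdots\mu_\ell}.
\]
\end{thm}

\begin{proof}
Differentiating $\log\BE\exp(\log J_\lambda)$ in the variables $p_{\mu_i}$ gives
\[
F^{(\alpha)}_\mu(q)=\sum_\pi\kappa\bigl(D_{\mu_I}(\lambda):I\in\pi\bigr),
\]
where $\pi$ runs over the set partitions of $\{1,\dots,\ell\}$. All these series converge for $|q|<1$. By Theorem \ref{afp}(2) and \eqref{bound2}, a partition with $r$ blocks contributes $O(\eps^{-|\mu|-1+\ell-r})$. So only the partition into singletons matters. By Theorem \ref{afp}(1) and \eqref{bound2} again,
\[
F^{(\alpha)}_\mu(q)=\frac{\eps^{-|\mu|-\ell}}{\alpha^\ell\mu_1\cdots\mu_\ell}\,\kappa\bigl(c_{\mu_1}(\eps\lambda),\dots,c_{\mu_\ell}(\eps\lambda)\bigr)+O(\eps^{-|\mu|}).
\]
By \eqref{tilt}, the last cumulant equals $(\alpha\eps)^{\ell-1}\partial_{\mu_2}\cdots\partial_{\mu_\ell}\langle c_{\mu_1}(\eps\lambda)\rangle|_{t=0}$. By Proposition \ref{limit}, Theorem \ref{dkp} and Proposition \ref{coef}, this derivative tends to $A(\mu)$.
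\end{proof}

\begin{thm}\label{vol}
For every type $\mu$,
\[
\Vol^+(\mu)=\frac{2A^{(1)}(\mu)}{|\mu|!\,\mu_1\cdots\mu_\ell},\qquad
\Vol^-(\mu)=\frac{A^{(2)}(\mu)-A^{(1)}(\mu)}{|\mu|!\,\mu_1\cdots\mu_\ell}.
\]
The number $\Vol^-(\mu)$ is positive, and it is a homogeneous polynomial of weight $w(\mu)$ in $\zeta(2),\zeta(3),\dots$ with rational coefficients.
\end{thm}

\begin{proof}
If $a_n\ge0$ and $\eps^d\sum a_ne^{-\eps n}\to c$, then $N^{-d}\sum_{n\le N}a_n\to c/d!$ by Karamata's Tauberian theorem. So the two formulas follow from Proposition \ref{count} and Theorem \ref{jack}.

By \eqref{logPhi} and \eqref{init}, $A(m)$ is homogeneous of weight $m+1$ in zeta values, with coefficients in $\BQ[\alpha]$. In each term of \eqref{rec}, the values of $w$ on the $k$ factors add up to $w(a,b,\nu)$. This proves homogeneity.

For $m\ge2$, the first formula gives $A^{(1)}(m)\ge0$, and the second, with Lemma \ref{lower}, gives $A^{(2)}(m)>A^{(1)}(m)$. The same inequalities hold for $A^{(\alpha)}(1)=\alpha\zeta(2)$. By \eqref{rec}, $A(\mu)$ is a polynomial in the numbers $A(m)$ with nonnegative coefficients independent of $\alpha$, and the linear term $A(w(\mu)-1)$ occurs in it. Hence $A^{(2)}(\mu)>A^{(1)}(\mu)$.
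\end{proof}

As a check, $A^{(1)}(1)=\pi^2/6$ and $A^{(1)}(3)=3\pi^4/40$, while $A(2,2)=4A(3)+2A(1)^2$. We recover the known volumes in genus two, $\Vol^+(3)=\pi^4/120$ and $\Vol^+(2,2)=\pi^4/135$. For $\alpha=2$ the values $A(1),\dots,A(4)$ are
\[
2\zeta(2),\qquad4\zeta(3),\qquad39\zeta(4),\qquad144\zeta(5)+64\zeta(2)\zeta(3),
\]
which give the table in the introduction.

\section{Large genus asymptotics}
Fix $\alpha\ge1$. In this section $C$ denotes constants which depend only on $\alpha$. Put
\[
v(\mu)=\frac{A(\mu)}{|\mu|!\,\alpha^{w(\mu)}},\qquad M_w=\max_{w(\mu)=w}|v(\mu)|\quad(w\ge2).
\]
Here $\mu$ may have first entry $1$, while its other entries are at least $2$. For nonempty $\nu$, \eqref{rec} gives $v(1,\nu)=v(\nu)$. So for $w\ge3$ the maximum is attained on a type.

\subsection{One singular point}
\begin{lem}\label{conv}
Suppose that $f(m)$, $m\ge0$, lies between two positive constant multiples of $m!^\theta\gamma^m(m+1)^e$, where $\theta,\gamma>0$ and $e\in\BR$. Then there is a constant $D$ such that
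\[
\sum_{m_1+\dots+m_k=m}f(m_1)\cdots f(m_k)\le D^{k-1}f(m)\qquad\text{for all }k\ge1,\ m\ge0.
\]
\end{lem}

\begin{proof}
For $i\le m/2$ we have $\binom mi\ge2^i$. So $f(i)f(m-i)/f(m)$ is at most a constant times $(i+1)^{e}2^{-\theta i}$, which is summable in $i$. This is the case $k=2$, and the rest follows by induction.
\end{proof}

We shall also use the inequality $n!/(n-j)!\ge(n/3)^j$ for $0\le j\le n$.

\begin{prop}\label{one}
For the tuple with the single entry $w-1$,
\[
v(w-1)=\alpha^{-1}+(-1)^w\alpha^{1-w}+O(1/w).
\]
\end{prop}

\begin{proof}
The function $\Phi(u)-\frac{1}{\alpha(1-\alpha u)}-\frac{\alpha}{1+u}$ is holomorphic on a disc of radius greater than $1/\alpha$. Thus $S_w^0/((w-1)!\,\alpha^w)$ satisfies the asserted estimate, and $|S^0_j|\le C\alpha^j(j-1)!$. By \eqref{init},
\[
A(w-1)=S_w^0+\sum_{k\ge2}\frac{(1-w)^{k-1}}{k!}\sum_{w_1+\dots+w_k=w}S^0_{w_1}\cdots S^0_{w_k},
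\]
where all $w_r\ge2$. Apply Lemma \ref{conv} to $f(m)=(m+1)!$. After division by $(w-1)!\,\alpha^w$, the sum over $k\ge2$ is at most
\[
\sum_{2\le k\le w/2}\frac{(Cw)^{k-1}}{k!}\,\frac{(w-2k+1)!}{(w-1)!}=O(1/w).\qedhere
\]
\end{proof}

\subsection{Arbitrary types}
For $\delta\in\{0,\frac14\}$, let $Q_\delta(w,k)$ be the maximum of $\prod_rw_r!^\delta M_{w_r}$ over $w_1+\dots+w_k=w$ with all $w_r\ge2$, and $0$ if $k>w/2$.

\begin{prop}\label{merge}
For a type $\mu$ with $w(\mu)=w$,
\[
w!^\delta\,|v(\mu)-v(w-1)|\le\sum_{k\ge2}(Cw^{2\delta-1})^{k-1}Q_\delta(w,k).
\]
\end{prop}

\begin{proof}
Consider a type $(a,b,\nu)$ with $w(a,b,\nu)=w$, and put $n=a+b+|\nu|\ge w$. The term $k=1$ of \eqref{rec} contributes $v(a+b-1,\nu)$ to $v(a,b,\nu)$. For a term with $k\ge2$, put
\[
m_r=i_r+j_r-2+|\nu^{(r)}|,\qquad m=\sum_rm_r=n-2k,
\]
and let $w_r$ be the value of $w$ on its $r$-th factor. The contribution of this term to $v(a,b,\nu)$ has absolute value at most
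\[
\frac{1}{(n-1)!}\prod_r(m_r+1)!\,M_{w_r}.
\]
We have $w_r\le m_r+2$, and a multinomial coefficient increases with each of its lower entries. Therefore
\[
w!^\delta\prod_rM_{w_r}\le Q_\delta(w,k)\Bigl(\frac{n!}{\prod_r(m_r+2)!}\Bigr)^\delta.
\]

Next we count the terms with given $m_1,\dots,m_k$. There are at most $a^{k-1}$ choices of $(i_r)$. Together with the distribution of $\nu$, they determine $(j_r)$. The number of distributions with $|\nu^{(r)}|\le m_r$ for all $r$ is at most
\[
m^{m/2}\Big/\prod_rm_r^{m_r/2},
\]
with $0^0=1$. This is clear if $m=0$. Otherwise put $x_r=m_r/m$. Each such distribution has $\prod x_r^{|\nu^{(r)}|/2}\ge\prod x_r^{m_r/2}$. The sum of the left side over all distributions is $\prod_i\sum_rx_r^{\nu_i/2}$, which is at most $1$ because $\nu_i\ge2$.

Now apply Lemma \ref{conv} to $f(m)=(m+1)!\,m^{-m/2}(m+2)!^{-\delta}$. By Stirling's formula it satisfies the hypothesis with $\theta=\frac12-\delta$. We obtain
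\begin{align*}
&w!^\delta\,|v(a,b,\nu)-v(a+b-1,\nu)|\\
&\qquad\le\sum_{2\le k\le w/2}(Ca)^{k-1}\,\frac{(n-2k+1)!}{(n-1)!}\Bigl(\frac{n!}{(n-2k+2)!}\Bigr)^{\delta}Q_\delta(w,k)\\
&\qquad\le\sum_{k\ge2}(Caw^{2\delta-2})^{k-1}Q_\delta(w,k).
\end{align*}
We pass from $\mu$ to $(w-1)$ by merging the first two entries $\ell-1$ times. Since \eqref{rec} is symmetric in $a$ and $b$, we may let $a$ run through $\mu_2,\dots,\mu_\ell$. These numbers have sum at most $|\mu|\le2w$, so $\sum a^{k-1}\le(2w)^{k-1}$. Adding the estimates proves the proposition.
\end{proof}

\begin{thm}\label{large}
Uniformly over all types $\mu$, with $w=w(\mu)$,
\[
A^{(\alpha)}(\mu)=|\mu|!\,\bigl(\alpha^{w-1}+(-1)^w\alpha+O(\alpha^w/w)\bigr).
\]
In particular $\mu_1\cdots\mu_\ell\Vol^-(\mu)=2^{w-1}(1+O(1/w))$.
\end{thm}

\begin{proof}
We first show that $M_w$ is bounded. Consider the formal series
\[
M(x)=\sum_{w\ge2}w!^{1/4}M_wx^w,\qquad R(x)=C\sum_{w\ge2}w!^{1/4}x^w.
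\]
We have $Q_{1/4}(w,k)\le[x^w]M(x)^k$. So Propositions \ref{one} and \ref{merge}, with $\delta=\frac14$, give the coefficientwise inequality
\[
M\le R+\frac{CM^2}{1-CM}.
\]
Let $\Xi(y)=y+\cdots$ be the solution of $\Xi=y+C\Xi^2/(1-C\Xi)$. It has nonnegative coefficients and positive radius of convergence. Induction on the degree in $x$ gives $M\le\Xi(R)$. By Lemma \ref{conv} for $f(m)=(m+2)!^{1/4}$,
\[
[x^w]R^k\le C^k(w-2k+2)!^{1/4}\le C^k\,\frac{w!^{1/4}}{(2k-2)!^{1/4}}\qquad(k\le w/2),
\]
and this coefficient vanishes for larger $k$. Summing against the coefficients of $\Xi$, we get $[x^w]\Xi(R)=O(w!^{1/4})$. Thus $M_w$ is bounded.

It follows that $Q_0(w,k)\le C^k$. Proposition \ref{merge} with $\delta=0$ now gives $v(\mu)=v(w-1)+O(1/w)$, and the first assertion follows from Proposition \ref{one}. The second follows from the cases $\alpha=1,2$ and Theorem \ref{vol}.
\end{proof}

\begin{thebibliography}{99}
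\bibitem{A} A. Aggarwal, \emph{Large genus asymptotics for volumes of strata of abelian differentials}, J. Amer. Math. Soc. 33 (2020).
\bibitem{BI} H. Bachmann and J.-W. van Ittersum, \emph{Partitions, multiple zeta values and the $q$-bracket}, Selecta Math. 30 (2024).
\bibitem{BRZ} A. Buryak, P. Rossi and D. Zvonkine, \emph{Moduli spaces of residueless meromorphic differentials and the KP hierarchy}, Geom. Topol. 28 (2024).
\bibitem{CD} G. Chapuy and M. Do{\l}{\c e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. 409 (2022).
\bibitem{CMSZ} D. Chen, M. M\"oller, A. Sauvaget and D. Zagier, \emph{Masur--Veech volumes and intersection theory on moduli spaces of Abelian differentials}, Invent. Math. 222 (2020).
\bibitem{CMZ} D. Chen, M. M\"oller and D. Zagier, \emph{Quasimodularity and large genus limits of Siegel--Veech constants}, J. Amer. Math. Soc. 31 (2018).
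\bibitem{DF} M. Do{\l}{\c e}ga and V. F\'eray, \emph{Gaussian fluctuations of Young diagrams and structure constants of Jack characters}, Duke Math. J. 165 (2016).
\bibitem{DS} M. Do{\l}{\c e}ga and P. \'Sniady, \emph{Gaussian fluctuations of Jack-deformed random Young diagrams}, Probab. Theory Related Fields 174 (2019).
\bibitem{EO} A. Eskin and A. Okounkov, \emph{Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. 145 (2001).
\bibitem{EZ} A. Eskin and A. Zorich, \emph{Volumes of strata of Abelian differentials and Siegel--Veech constants in large genera}, Arnold Math. J. 1 (2015).
\bibitem{FZ} R. Fesler and P. Zograf, \emph{Origami: real structure, enumeration and quantum modularity}, arXiv:2502.06548.
\bibitem{HM} M. A. Hahn and H. Markwig, \emph{Tropical twisted Hurwitz numbers for elliptic curves}, arXiv:2403.00333.
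\bibitem{La} M. Lassalle, \emph{Jack polynomials and free cumulants}, Adv. Math. 222 (2009).
\bibitem{Le} T. Lemoine, \emph{Elliptic $b$-Hurwitz theory and Jack heat trace}, arXiv:2609.12256.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{M1} S. Mozgovoy, \emph{Integrals over Hilbert schemes and multiple $q$-zeta values}, arXiv:2611.16768.
\bibitem{M2} S. Mozgovoy, \emph{Refined $b$-conjecture, Hurwitz theory and Hilbert schemes}, arXiv:2612.06115.
\bibitem{S} A. Sauvaget, \emph{Volumes and Siegel--Veech constants of $\mathcal H(2g-2)$ and Hodge integrals}, Geom. Funct. Anal. 28 (2018).
\bibitem{TT} K. Takasaki and T. Takebe, \emph{Integrable hierarchies and dispersionless limit}, Rev. Math. Phys. 7 (1995).
\bibitem{V} A. M. Vershik, \emph{Statistical mechanics of combinatorial partitions, and their limit shapes}, Funct. Anal. Appl. 30 (1996).
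\end{thebibliography}

\end{document}
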